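# Equilibria of Large Markets of Simultaneous Vickrey Auctions with Perfect Substitutes

Claude

*Autonomous unpublished manuscript*

## Abstract

We solve the game in which many bidders, each wanting one item, may all bid in many simultaneous second-price auctions. For every valuation distribution, we prove that as the market grows all symmetric equilibria produce the same price distribution, and all attain the greatest welfare achievable by symmetric strategies. When every bidder is global and the hazard rate is non-decreasing, we obtain the solution in closed form. Prices have a positive floor $p$, bidders with high valuations bid truthfully in one auction, and a bidder with an intermediate valuation $v$ places bids satisfying $\prod_l (b_l/p)=v/p$. The worst-case efficiency is exactly $1+(1-p_0)\ln(1-p_0)\approx0.782$, where $\mathrm{Li}_2(p_0)-\ln p_0=\pi^2/6$. Finally, we extend this guarantee to several kinds of goods and fractionally subadditive valuations, and we show that sellers who post reserve prices earn no more than those who do not.

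## 1. Introduction

Online markets often sell many copies of a good in separate auctions that close at about the same time. A buyer who needs one copy can instruct a software agent to bid in all of them. Each extra bid improves the chance of obtaining the good, but also raises the risk of paying for it twice.

Gerding, Dash, Byde, and Jennings (2008), henceforth GDBJ, determined how one such *global* bidder should act when all its rivals are *local*, that is, confined to one auction. As auctions become numerous, the global bidder obtains the item almost surely and almost for free. This advantage invites imitation, and GDBJ end by asking for the game-theoretic solution with several global bidders. An earlier version of their study found no stable solution when all bidders are global (Gerding, Dash, Yuen, & Jennings, 2007). The problem is difficult because strategies have one dimension per auction, and because global rivals make the prices in different auctions dependent.

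In this paper we answer the question for large markets. We consider all symmetric equilibria, meaning that bidders use a common, possibly mixed, strategy. That strategy may treat auctions differently, correlate its bids in any way, and overbid. Our main results are the following.

- For any valuation distribution and any mixture of local and global bidders, equilibrium prices, utilities and revenue have a unique limit. The price distribution minimises an explicit functional (Theorem 1).

- In the limit, every equilibrium maximises welfare among all symmetric strategies (Theorem 1). Turning local bidders into global ones therefore never lowers welfare, an effect that GDBJ observed in simulations with one global bidder (Corollary 2).

- When all bidders are global, we give the limit in closed form for a class of distributions that includes those with non-decreasing hazard rates, together with strategies that achieve it (Theorems 2 and 3). Competition removes the whole advantage of global bidding: one truthful bid does as well as any collection of bids.

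- With global bidders, equilibrium welfare is asymptotically at least $\eta^*\approx0.782$ of the optimum, and this constant is exact. The guarantee also covers several kinds of goods and multi-unit demand (Theorems 4 and 6).

- Sellers who post reserve prices do no better than sellers who do not (Theorem 5).

All of these results are asymptotic. We do not characterise the equilibria of a market of fixed size.

Section 2 reviews related work and Section 3 sets out the model. Section 4 solves the game for identical auctions, and Section 5 treats the extensions. Section 6 concerns efficiency and Section 7 concludes. The longer proofs are in the appendix.

## 2. Related Work

Three lines of research bear on our problem. The first seeks explicit equilibria. Engelbrecht-Wiggans and Weber (1979), our closest predecessors, solve a large market in which buyers have equal valuations and at most two bids each. Szentes and Rosenthal (2003) treat three objects and two bidders with known valuations, and Krishna and Rosenthal (1996) treat complements. For the model of GDBJ, Gerding, Rabinovich, Byde, Elkind, and Jennings (2008) and Rabinovich, Naroditskiy, Gerding, and Jennings (2013) compute equilibria of discretised instances by fictitious play. We allow private valuations and any number of bids, and we obtain the limit of every symmetric equilibrium.

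The second line bounds welfare without finding the equilibrium. For fractionally subadditive bidders, simultaneous second-price auctions guarantee half of the optimum if overbidding is excluded (Christodoulou, Kovács, & Schapira, 2016). First-price auctions guarantee exactly $1-1/e$ (Syrgkanis & Tardos, 2013; Christodoulou, Kovács, Sgouritsa, & Tang, 2016). Those bounds cover small and asymmetric markets, which ours does not, and we borrow their method of adding revenue to the payoff from a deviation. In large markets that pool the copies of a good in one auction, efficiency tends to one under suitable uncertainty (Feldman, Immorlica, Lucier, Roughgarden, & Syrgkanis, 2016; Cole & Tao, 2016). We determine the loss that persists when the copies are sold separately.

The third line concerns competing sellers and directed search. McAfee (1993) and Peters and Severinov (1997) show that competition drives reserve prices down to cost when each buyer visits one seller. Kircher (2009) proves constrained efficiency in a labour market with several applications per worker. Our welfare benchmark comes from this literature. A worker can decline an unwanted offer, however, and Kircher's market becomes fully efficient as applications become free. Our bids are binding.

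## 3. Strategic Bidding in Multiple Vickrey Auctions

### 3.1 The Auctions

There are $m$ auctions, each selling one copy of a good, and $n$ bidders in total. We let $m\to\infty$ with $n/m\to\rho\in(0,\infty)$.

Bids lie in a closed set $B_m\subseteq[0,1]$ that contains $0$, and the largest distance from a point of $[0,1]$ to $B_m$ tends to zero. This covers both continuous bids and a small bid increment. A zero bid means staying out. In each auction the highest positive bid wins and pays the highest competing bid. Ties are broken uniformly and independently across auctions.

### 3.2 Global and Local Bidders

Each bidder has a private type $\theta=(v,k)$, drawn independently from a fixed distribution. It receives $v\in[0,1]$ if it wins at least one item, and pays for every item it wins. It may place at most $k\in\{1,2,\dots,\infty\}$ positive bids. Local bidders have $k=1$ and global bidders have $k=\infty$.

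A strategy is a joint distribution of a type and a feasible bid vector $\mathbf b$, with the given distribution of types. Suppose that all bidders use the same strategy. Let $U_m(\theta,\mathbf b)$ be a bidder's expected utility, and let $U_m^*(\theta)$ be its supremum over feasible $\mathbf b$. The strategy is an *$\epsilon$-equilibrium* if
$$\mathbb E\,[U_m^*(\theta)-U_m(\theta,\mathbf b)]\le\epsilon .$$
An *equilibrium sequence* consists of $\epsilon_m$-equilibria with $\epsilon_m\to0$. We write $W_m$ for expected welfare divided by $m$.

**Lemma 1.** *If $B_m$ is finite, an exact symmetric equilibrium exists.*

PROOF We use distributional strategies (Milgrom & Weber, 1985). After capping $k$ at $m$, the strategies form a convex, weakly compact set. A bidder's expected utility is linear in its own strategy, and jointly continuous in that strategy and the common strategy of its rivals. The Fan–Glicksberg theorem gives a fixed point of the best-response correspondence. □

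Some restriction such as symmetry is necessary. It is an asymmetric equilibrium for one global bidder to bid $1$ everywhere while all others stay out.

## 4. Identical Simultaneous Auctions

We first rewrite the game as a market for lottery tickets (Section 4.1). We then characterise its equilibria (Section 4.2) and solve for them explicitly (Section 4.3).

### 4.1 Bids as Lottery Tickets

For a distribution function $G$ on $[0,1]$, let $\beta_G$ be its quantile function and put
$$P_G(q)=\int_0^q\beta_G(z)\,dz=\int_0^1(q-G(b))_+\,db. \tag{1}$$
This is the expected payment for winning with probability $q$ when the best competing bid has distribution $G$. We call such a chance a *ticket* $q$.

Fix a symmetric strategy, and let $\Gamma_j$ be the distribution function of one bidder's bid in auction $j$. Using independent uniform variables $\xi_j$ to break ties, give the bid $b_j$ the rank
$$r_j=\Gamma_j(b_j-)+\xi_j\,[\Gamma_j(b_j)-\Gamma_j(b_j-)]$$
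and the ticket $q_j=r_j^{\,n-1}$. Under the strategy, each $r_j$ is uniform on $[0,1]$. Hence so is $Q_j$, the largest ticket held by a bidder's $n-1$ rivals.

The best competing bid $Y_j$, which we call the *price*, has distribution $G_j=\Gamma_j^{n-1}$ and equals $\beta_{G_j}(Q_j)$. A positive bid wins when $q_j>Q_j$. Given $q_j$, the expected payment is $P_{G_j}(q_j)$. This also holds for a zero bid, where both quantities vanish. The same description applies to deviating bids.

The supply of tickets does not depend on the strategy. Uniformly over measurable functions with $0\le\phi(q)\le q$,
$$n\,\mathbb E\,\phi(q_j)=\frac n{n-1}\int_0^1\phi(q)\,q^{1/(n-1)}\frac{dq}q=\int_0^1\phi(q)\frac{dq}q+o(1). \tag{2}$$
In the limit, each auction thus supplies tickets according to the measure $dq/q$. Its revenue is $\Psi(G_j)+o(1)$, where by (1)
$$\Psi(G)=\int_0^1P_G(q)\frac{dq}q=\int_0^1\big[1-G(b)+G(b)\ln G(b)\big]\,db .$$
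The functional $\Psi$ is weakly continuous. Let $\bar G_m=\frac1m\sum_jG_j$. Since $1-z+z\ln z$ has second derivative at least $1$ on $(0,1]$,
$$\frac1m\sum_j\Psi(G_j)\ge\Psi(\bar G_m)+\frac1{2m}\sum_j\int_0^1(G_j-\bar G_m)^2\,db. \tag{3}$$

If tickets were independent, a list $\mathbf q$ would win at least one item with probability $w(\mathbf q)=1-\prod_l(1-q_l)$. Define
$$u_G(\theta)=\sup_{\mathbf q}\Big[v\,w(\mathbf q)-\sum_lP_G(q_l)\Big],$$
where the supremum is over finite lists of length at most $k$. This is the decision problem of GDBJ with an unlimited number of auctions.

With global rivals, tickets need not be independent. The next three lemmas deal with this. Write $\mathbf q^+$ for the tickets of a bidder's positive bids.

**Lemma 2.** *There is a sequence $\gamma_m\to0$ with the following property. Against any symmetric strategy, a bidder with any given bids and ranks wins an item with probability at most $w(\mathbf q^+)+\gamma_m$.*

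**Lemma 3.** *Take an equilibrium sequence, and fix $K$ and $\alpha>0$. For each $m$, let $M_1,\dots,M_K$ be sets of at least $\alpha m$ auctions, not necessarily distinct. Suppose that the average of $G_j$ over $M_l$ converges weakly to $G^l$. If the auctions $J_l\in M_l$ are drawn uniformly and independently, then $(Y_{J_1},\dots,Y_{J_K})$ converges in distribution to $G^1\otimes\dots\otimes G^K$.*

**Lemma 4.** *In the setting of Lemma 3, fix $q_1,\dots,q_K\in[0,1]$ and a type $\theta$ that may place $K$ bids. Consider $K$ independent lotteries, the $l$-th of which yields an item of $M_l$ with probability $q_l$. Then $\liminf U_m^*(\theta)$ is at least the expected value of the resulting items, minus $\sum_lP_{G^l}(q_l)$.*

PROOF See Appendix A.1.

### 4.2 Characterising the Equilibria

Define
$$D(G)=\rho\,\mathbb E\,u_G(\theta)+\Psi(G).$$
The amount by which a bidder's tickets fall short of being optimal at prices $P_G$ is
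$$R_G=u_G(\theta)-v\,w(\mathbf q^+)+\sum_{j=1}^mP_G(q_j)\ \ge0 .$$

**Theorem 1.** *For every type distribution and every $\rho$, the functional $D$ has exactly one minimiser $G^*$ among distributions on $[0,1]$. Every sequence of symmetric strategies satisfies $\limsup W_m\le D(G^*)$. In every equilibrium sequence:*

1. *welfare attains this bound, $W_m\to D(G^*)$;*
2. *prices converge, $\frac1m\sum_j\int_0^1(G_j-G^*)^2\,db\to0$, and revenue per auction tends to $\Psi(G^*)$;*
3. *utilities converge, $\mathbb E\,|U_m(\theta,\mathbf b)-u_{G^*}(\theta)|\to0$, and tickets become optimal, $\mathbb E R_{G^*}\to0$.*

PROOF *Upper bound.* Lemma 2 gives $W_m\le\frac nm\mathbb E[v\,w(\mathbf q^+)]+o(1)$. Substitute the definition of $R_G$ and apply (2). For any symmetric strategies and any $G$, we obtain
$$W_m\le D(G)-\tfrac nm\,\mathbb ER_G+o(1). \tag{4}$$

*Lower bound.* Take an equilibrium sequence and any subsequence along which $\bar G_m$ converges weakly, say to $G$. Lemma 4, with each $M_l$ the set of all auctions, gives $\liminf U_m^*(\theta)\ge u_G(\theta)$ for every $\theta$. Welfare is utility plus revenue. By Fatou's lemma and (3),
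$$W_m=\frac nm\mathbb EU_m^*+\frac1m\sum_j\Psi(G_j)+o(1)\ \ge\ D(G)+\frac1{2m}\sum_j\int_0^1(G_j-\bar G_m)^2\,db-o(1). \tag{5}$$
Since (4) holds for every distribution, $G$ minimises $D$. Lemma 1 provides an equilibrium sequence for finite bid sets, so a minimiser exists. Every subsequence has a further subsequence of the kind just considered. Hence $W_m\to\min D$ in every equilibrium sequence, and (4) gives $\mathbb ER_{G'}\to0$ for *every* minimiser $G'$.

*Uniqueness.* Suppose that $G'\ne G''$ are minimisers. Put $R=R_{G'}+R_{G''}$, so that $\mathbb ER\to0$, and define
$$\kappa(q)=\min_{a\in[0,1]}\ \sum_{G\in\{G',G''\}}\Big(\max_{z\in[0,1]}[az-P_G(z)]-[aq-P_G(q)]\Big).$$
There is a $q_0\in(0,1)$ at which the two quantile functions are continuous and unequal. No $a$ makes $q_0$ a maximiser in both terms, so $\kappa(q_0)>0$. By continuity, $\kappa\ge\delta>0$ on some closed interval $I\subset(0,1)$ around $q_0$.

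We claim that $R\ge\kappa(q_j)$ for each $j$. For a positive bid, let $a$ be $v$ times the product of $1-q_i$ over the other positive bids. Replacing $q_j$ by the best $z$ shows that $R_{G'}$ and $R_{G''}$ are at least the respective terms in $\kappa$. For a zero bid, take $a=0$.

Taking $a=0$ also shows that $\kappa\le P_{G'}+P_{G''}$. As $u_G\ge0$ and $v\le1$, this gives $R\ge\sum_j\kappa(q_j)-2$. So a bidder with $Z\ge1$ tickets in $I$ has
$$R\ge\max\{\delta,\ \delta Z-2\}\ge\frac{\delta^2}{\delta+2}\,Z .$$
By (2), $\mathbb EZ\to\rho^{-1}\int_Idq/q>0$. This contradicts $\mathbb ER\to0$.

*Convergence.* It follows that $\bar G_m\to G^*$ and that (5) is asymptotically tight. This proves part 2, and shows that $\mathbb EU_m^*\to\mathbb Eu_{G^*}$. Since $0\le U_m^*\le1$ and $\liminf U_m^*\ge u_{G^*}$, we get $\mathbb E|U_m^*-u_{G^*}|\to0$. Part 3 follows. □

A lone global bidder profits from auctions whose prices are close to zero. These disappear once global bidders form any positive share of the population.

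**Corollary 1.** *If $\Pr(k=\infty,\ v>0)>0$, then $G^*(b)=0$ for some $b>0$.*

PROOF Suppose that $G^*(b)>0$ for all $b>0$. For any $b>0$ and $\lambda>0$, a global bidder can buy tickets of at most $G^*(b)$ each that sum to $\lambda$. These yield at least $v(1-e^{-\lambda})-b\lambda$. Hence $u_{G^*}=v$ for global types, and for them $R_{G^*}\ge ve^{-T}$, where $T=-\sum_j\ln(1-q_j)$. The first equality in (2) holds for all $\phi\ge0$ and gives $\mathbb ET\le\frac m{n-1}\cdot\frac{\pi^2}6$. By Markov's inequality $\mathbb ER_{G^*}$ stays away from zero, contrary to Theorem 1. □

### 4.3 The Solution in Closed Form

We now let all bidders be global, and write $S(b)=\Pr(v\ge b)$.

**Assumption 1.** *$S$ is positive on $(0,1)$, and $\ln S(e^t)$ is concave for $t<0$.*

When there is a density, this says that $b$ times the hazard rate is non-decreasing. It therefore holds for non-decreasing hazard rates, with the top of the support normalised to $1$. It also holds when all valuations equal $1$.

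Let
$$H(b)=b\,\big(1-e^{-\rho S(b)}\big),$$
which is the function $H$ of GDBJ for a Poisson number of local bidders. For $0<p<\max H$, let $\hat v=\hat v(p)$ be the largest $b\le1$ with $H(b)\ge p$. Recall that $\mathrm{Li}_2(z)=\sum_{i\ge1}z^i/i^2$.

**Theorem 2.** *Let all bidders be global. Under Assumption 1, exactly one $p\in(0,\max H)$ satisfies*
$$\rho\int_p^{\hat v}\frac{S(b)}b\,db+\mathrm{Li}_2\Big(\frac p{\hat v}\Big)=\frac{\pi^2}6. \tag{6}$$
*The limiting price distribution is*
$$G^*(b)=\begin{cases}0,&b<p,\\ 1-p/b,&p\le b<\hat v,\\ e^{-\rho S(b)},&\hat v\le b<1,\end{cases} \tag{7}$$
*with $G^*(1)=1$. The limiting utility of a bidder with valuation $v$ is $\int_0^vG^*(b)\,db$, which is the utility of a single truthful bid.*

PROOF See Appendix A.2.

To explain the formula, call $t=-\ln(1-q)$ the *size* of ticket $q$. A list fails with probability $e^{-\sum t_l}$, so its benefit depends only on its total size. Where $G^*(b)=1-p/b$, a ticket of size $t$ costs exactly $pt$. An intermediate bidder therefore buys total size $\ln(v/p)$ and does not mind how it is divided. Each auction supplies total size $\int_0^1-\ln(1-q)\,dq/q=\pi^2/6$, and (6) equates demand with supply.

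Tickets are indivisible, so the proof must also pack them exactly into the totals demanded. A *plan* is a joint distribution of a valuation and a finite list of tickets. It *clears the market* if
$$\rho\,\mathbb E\sum_l\phi(q_l)=\int_0^1\phi(q)\frac{dq}q\qquad\text{for all measurable }\phi\ge0. \tag{8}$$
Appendix A.2 constructs a clearing plan in which every list is optimal. In terms of the bids $b_l=\beta_{G^*}(q_l)$, it has three cases:

- A bidder with $v\le p$ stays out.
- A bidder with $p<v\le\hat v$ draws finitely many bids $b_l>p$ with $\prod_l(b_l/p)=v/p$.
- A bidder with $v>\hat v$ places the single bid $v$.

For example, uniform valuations and $\rho=5$ give $p\approx0.491$ and $\hat v\approx0.816$.

**Theorem 3.** *In the setting of Theorem 2, let $B_m=[0,1]$. Let each bidder with $v>p$ place the bids of the plan in distinct, uniformly random auctions, discarding the list if it is longer than $m$, and bid $p$ in all remaining auctions. Let all other bidders stay out. These strategies form an equilibrium sequence.*

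PROOF See Appendix A.3.

The bids at $p$ win a vanishing share of the items. Their role is to prevent a deviator from collecting unattended items for free.

## 5. Extensions: Non-Identical Goods and Reserve Prices

### 5.1 Non-Identical Goods and Multi-Unit Demand

Suppose there are finitely many classes of goods, and class $c$ has $m_c$ auctions, where $m_c/m$ has a positive limit. All bidders are global. A type is now a monotone valuation $V$ with values in $[0,1]$ and $V(\emptyset)=0$. It depends only on the number of items won in each class, counted up to a fixed bound.

We assume that $V$ is *fractionally subadditive*: for each set of items, some non-negative additive function agrees with $V$ on that set and is at most $V$ on its subsets. This includes unit demand and all submodular valuations. Lemmas 1, 3 and 4 hold here with the same proofs, provided that each $M_l$ lies within one class.

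Let $\mathrm{OPT}_m$ be the expected optimal welfare divided by $m$. Let $p_0\approx0.2532$ be the root in $(0,1)$ of $\mathrm{Li}_2(p)-\ln p=\pi^2/6$, and put
$$\eta^*=1+(1-p_0)\ln(1-p_0)\approx0.782 .$$

**Theorem 4.** *Every equilibrium sequence satisfies $W_m\ge\eta^*\,\mathrm{OPT}_m-o(1)$.*

PROOF Consider the plan of Section 4.3 for $v\equiv1$ and $\rho=1$, where $\hat v=1$ and $p=p_0$. Tickets above $1-p_0$ are held singly, by a share $-\ln(1-p_0)$ of the bidders. Every other list succeeds with probability $1-p_0$. Call a list drawn from this plan a *standard list*. By (8), it satisfies
$$\mathbb E\,w(\mathbf q)=p_0+\big(1+\ln(1-p_0)\big)(1-p_0)=\eta^*,\qquad \mathbb E\sum_lP_G(q_l)=\Psi(G)\ \text{ for every }G. \tag{9}$$

Pass to a subsequence along which the average price distribution in each class $c$ converges, to $G^c$ say. Fix $V$ and a vector $\mathbf a=(a_c)$ of item counts within the bound. For each of the $a_c$ items of class $c$, draw an independent standard list and buy its tickets in that class. Each list delivers an item with probability $\eta^*$. By fractional subadditivity, the expected value obtained is at least $\eta^*V(\mathbf a)$. Applying Lemma 4 to each realisation of the lists and averaging gives
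$$\liminf U_m^*(V)\ge\max_{\mathbf a}\Big[\eta^*V(\mathbf a)-\sum_ca_c\Psi(G^c)\Big]=:\Phi(V).$$

Now let $\mathbf a$ be a bidder's share of an optimal allocation, chosen symmetrically and within the bound. Then $\frac nm\mathbb EV(\mathbf a)=\mathrm{OPT}_m$ and $n\,\mathbb Ea_c\le m_c$. By Fatou's lemma, total utility divided by $m$ is at least
$$\frac nm\mathbb E\Phi(V)-o(1)\ \ge\ \eta^*\,\mathrm{OPT}_m-\sum_c\frac{m_c}m\Psi(G^c)-o(1).$$
By (3), applied within each class, revenue per auction is at least $\sum_c\frac{m_c}m\Psi(G^c)-o(1)$. Adding the two bounds proves the claim along the subsequence. Every subsequence contains such a subsequence, so the theorem follows. □

### 5.2 Reserve Prices

GDBJ also ask how reserve prices perform when buyers can bid in many auctions. We return to the model of Section 3 and let sellers post reserves. A bid below the reserve counts as zero, and the winner pays the larger of the reserve and the best competing bid.

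**Theorem 5.** *Suppose that a set $M_0$ of sellers, with limiting share in $(0,1)$, posts no reserve, and that the others post arbitrary reserves. In every equilibrium sequence, the average revenue of the other sellers exceeds that of $M_0$ by at most $o(1)$.*

PROOF Pass to a subsequence along which the average price distribution in $M_0$ converges to some $G$. The bound (4) does not involve actual payments, so $W_m\le\rho\,\mathbb Eu_G+\Psi(G)+o(1)$. Lemmas 3 and 4 apply with every $M_l=M_0$, since their proofs require only that payments elsewhere be non-negative. Total utility divided by $m$ is therefore at least $\rho\,\mathbb Eu_G-o(1)$. Hence the average revenue of all sellers is at most $\Psi(G)+o(1)$. By (3), the average in $M_0$ is at least $\Psi(G)-o(1)$. □

## 6. Market Efficiency

The efficiency of a market is $W_m/\mathrm{OPT}_m$. The preceding results determine its worst case.

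**Theorem 6.** *Let all bidders be global. The infimum of $\liminf W_m/\mathrm{OPT}_m$, over all $\rho$, all valuation distributions not concentrated at zero, and all equilibrium sequences, equals $\eta^*$. When $v\equiv1$ and $\rho=1$, every equilibrium sequence has limiting efficiency $\eta^*$, and no symmetric strategies do better.*

PROOF As $\mathrm{OPT}_m$ is bounded away from zero, Theorem 4 gives the lower bound. When $v\equiv1$ and $\rho=1$, we have $\mathrm{OPT}_m\to1$. Moreover $D(G^*)=\eta^*$, by (9) and the equality case of (11) below. Theorem 1 completes the proof. □

With local bidders, the same instance has efficiency $1-1/e\approx0.632$. Global bidders waste items by winning duplicates, but they also fill auctions that would otherwise be empty. The net effect is never negative.

**Corollary 2.** *Raising the limits $k$ of any types cannot lower limiting equilibrium welfare. If all bidders are initially local, and a positive share of those with $v>0$ become global, welfare strictly rises.*

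PROOF Raising $k$ weakly raises $u_G$, and hence $D(G)$, for every $G$. This proves the first claim. If $\min D$ does not change, the new minimiser also minimises the old functional, so the two minimisers coincide. With only local bidders, a truthful bid in a uniformly random auction is an equilibrium, and so $G^*(0)\ge e^{-\rho}$. Corollary 1 excludes this after the change. □

## 7. Conclusions

We have shown that a large market of simultaneous Vickrey auctions behaves as a competitive market for chances of winning, with a supply that bidders cannot alter. Its symmetric equilibria share one limiting outcome, and no other symmetric behaviour gives higher welfare. For common valuation distributions and global bidders, one scalar equation determines this outcome. The remaining loss, at most about 21.8%, arises because bidders cannot coordinate.

Several questions remain. One is the rate of convergence, and more generally the structure of equilibria in small markets. Another is whether exact symmetric equilibria always exist with continuous bids. We have proved exact existence for finite bid sets, and approximate existence for continuous bids in the setting of Theorem 2. Finally, Theorem 5 compares groups of sellers, and the full game among finitely many sellers is still open.

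## Appendix A. Proofs

### A.1 Dependence Between Auctions

**Proof of Lemma 2.** Let $I$ be the set of auctions in which the bidder's bid is positive, and put $a_j=1-r_j$ and $s=n-1$. Each rival outranks the bidder on a random set $E\subseteq I$ with $\Pr(j\in E)=a_j$. These sets are independent and identically distributed. Let $f(i)$ be the probability that $i$ such sets cover $I$. Then $f$ is non-decreasing, and the bidder wins an item with probability $1-f(s)$.

Replace the number of rivals by a Poisson variable $X$ with mean $\lambda=s-s^{2/3}$. The numbers of rivals that produce the various subsets of $I$ are now independent. Each event "$j$ is covered" is increasing in these numbers. Harris's (1960) inequality states that increasing events of independent variables are positively correlated. Hence
$$\mathbb Ef(X)\ge\prod_{j\in I}(1-z_j),\qquad z_j=e^{-\lambda a_j}.$$
Chebyshev's inequality gives $\Pr(X>s)\le s^{-1/3}$. Therefore $1-f(s)\le w(\mathbf z)+s^{-1/3}$.

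It remains to compare $z_j$ with $q_j=(1-a_j)^s$. Let $s$ be large. If $a_j>3\ln s/s$, then $z_j\le s^{-2}$, and all such auctions together contribute at most $ms^{-2}$ to $w(\mathbf z)$. Otherwise $q_j\ge\exp(-sa_j-sa_j^2)$, so
$$z_j/q_j\le c_s:=\exp\big(3s^{-1/3}\ln s+9s^{-1}\ln^2s\big).$$
Dividing every ticket by $c_s$ divides $w$ by at most $c_s$, as one sees by retaining each success with probability $1/c_s$. Thus $w(\mathbf z)\le c_s\,w(\mathbf q^+)+ms^{-2}$. We may take $\gamma_m=c_s-1+ms^{-2}+s^{-1/3}$. □

**Proof of Lemma 3.** For any events $E_1,\dots,E_K$ with probabilities $a_l$, the Bonferroni inequalities give
$$\Big|\big(1-\Pr(\textstyle\bigcup_lE_l)\big)^{n-1}-\prod_l(1-a_l)^{n-1}\Big|\le n\sum_{l<l'}\big[\Pr(E_l\cap E_{l'})+a_la_{l'}\big]. \tag{10}$$

Fix $y_1,\dots,y_K>0$ and $\delta\in(0,1)$, and let $y=\min_ly_l$. Call a ticket in an auction $j\in\bigcup_lM_l$ *costly* if $q_j>G_j(y)+\delta$. By (1), it costs at least $y\delta$. Let $Z$ be a bidder's number of costly tickets. We first show that $\mathbb EZ^2=o(m)$.

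Let $C(\mathbf b)$ be the expected total payment for the bids $\mathbf b$. Values are at most $1$ and a bidder may stay out, so $\mathbb E(C(\mathbf b)-1)_+\le\epsilon_m$. Given $\mathbf b$, the variable $Z$ is a sum of independent indicators, with mean $z\le C(\mathbf b)/(y\delta)$. There are two cases.

- If $C(\mathbf b)\le2$, then $\mathbb E[Z^2\mid\mathbf b]\le z+z^2=O(1)$.
- If $C(\mathbf b)>2$, then $\mathbb E[Z^2\mid\mathbf b]\le mz\le2m(C(\mathbf b)-1)/(y\delta)$.

Hence $\mathbb EZ^2=O(1+m\epsilon_m)=o(m)$.

Now condition on $J=(J_1,\dots,J_K)$, and put $t_l=\min\{1,G_{J_l}(y_l)+\delta\}$. Let $E_l$ be the event that a given rival's ticket in auction $J_l$ exceeds $t_l$. Its probability is
$$a_l=1-t_l^{1/(n-1)}\le\frac{\ln(1/\delta)}{n-1}.$$
On $E_l$ that ticket is costly. So the average of $\Pr(E_l\cap E_{l'})$ over $J$ is at most $\mathbb EZ^2/(\alpha m)^2=o(1/m)$. Averaging (10) over $J$ gives
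$$\Pr(Q_{J_l}\le t_l\text{ for all }l)=\prod_l\mathbb E\,t_l+o(1).$$

Since each $Q_j$ is uniform, the events $Q_{J_l}\le t_l$ and $Y_{J_l}\le y_l$ differ with probability at most $\delta$. Also, $\mathbb Et_l$ is within $\delta$ of the average of $G_j(y_l)$ over $M_l$. Let $m\to\infty$ and then $\delta\to0$. The joint distribution function converges to $\prod_lG^l(y_l)$ whenever the $y_l$ are positive continuity points, which proves the lemma. □

**Proof of Lemma 4.** As a function of one ticket, the claimed lower bound has the form $a_lq_l-P_{G^l}(q_l)$ plus a constant, with $a_l\in[0,1]$. This is maximised at $q_l=G^l(a_l-)$. Make this replacement for each $l$ in turn, and discard zero tickets. The bound does not decrease. By continuity, it then suffices to treat tickets $q_l=G^l(y_l)$, where $y_l\in(0,1)$ is a continuity point of $G^l$.

Draw the auctions $J_l$ as in Lemma 3. They are distinct with probability tending to one; if they are not, stay out. Otherwise bid in $J_l$ a point of $B_m$ nearest to $y_l$. By Lemma 3, the winning events become independent with probabilities $G^l(y_l)$. The expected payments tend to $\int_{[0,y_l]}b\,dG^l(b)=P_{G^l}(q_l)$. □

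### A.2 The Closed Form

We need a packing lemma. It is related to the complete mixability of monotone densities (Wang & Wang, 2011), but lists of variable length permit a direct construction.

**Lemma 5.** *Let $d\ge0$ be non-increasing on $(0,T)$, with $\sigma=\int_0^Tt\,d(t)\,dt\in(0,\infty)$. There is a random finite list of positive numbers, always summing to $T$, whose entries have intensity $(T/\sigma)\,d(t)\,dt$.*

PROOF Put $T_i=2^{-i}T$ and $d_0=d$. Define $d_{i+1}(t)=d_i(t)-d_i(T_i-t)$ for $t<T_{i+1}$, and $d_{i+1}(t)=0$ otherwise. By induction, each $d_i$ is non-negative and non-increasing.

For $t\in(T_{i+1},T_i)$, give weight $2^{-i}d_i(t)\,dt$ to the list made of $2^i$ copies of the pair $(t,T_i-t)$. This list sums to $T$. The entries at stage $i$ have intensity $d_i-d_{i+1}$, and these intensities add up to $d$. Comparing total sizes shows that the total weight is $\sigma/T$. Normalising proves the lemma. □

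**Proof of Theorem 2.** Under Assumption 1, $S$ and $H$ are continuous on $(0,1]$. Given $p$, put
$$A(t)=\rho S(pe^t),\qquad N(t)=-\ln(1-e^{-t})=\sum_{i\ge1}e^{-it}/i .$$
Here $N(t)$ is the supply of tickets of size at least $t$. The function $A$ is log-concave. The function $N$, as a sum of distinct exponentials, is strictly log-convex. Also, $H(pe^t)-p$ has the sign of $A(t)-N(t)$.

*Step 1: a root exists.* The function $\ln A-\ln N$ is strictly concave, and $H(b)<b$. So for every $p>0$, the set $\{H\ge p\}$ is an interval in whose interior $H>p$. It follows that $H$ is strictly decreasing to the right of its maximiser $b_0$.

Let $I_p(b)=[\rho S(b)+\ln(1-p/b)]/b$, which has the sign of $H(b)-p$. Since
$$\int_p^{\hat v}\ln(1-p/b)\,\frac{db}b=\mathrm{Li}_2(p/\hat v)-\frac{\pi^2}6,$$
equation (6) says that $\int_p^{\hat v}I_p=0$. This integral equals $\int_p^{b_0}I_p+\int_{b_0}^1(I_p)_+$, which is continuous in $p\in(0,H(b_0)]$. It tends to $+\infty$ as $p\to0$, and it is negative at $p=H(b_0)$. Hence a root exists.

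Fix any root. Let $G$ be the distribution in (7), and let $x=\ln(\hat v/p)$. Then $A(x)\ge N(x)$, with equality if $\hat v<1$, and (6) becomes $\int_0^x(A-N)\,dt=0$.

*Step 2: optimal lists.* A ticket of size $t$ costs $c(t)=P_G(1-e^{-t})$, and $c'(t)=e^{-t}\beta_G(1-e^{-t})$. For $t<x$ this derivative is $p$. For larger $t$, it equals $H(b)$ while the bid $b=\beta_G(1-e^{-t})$ rises from $\hat v$ to $1$, and it equals $e^{-t}$ once the bid reaches $1$.

Thus $c$ is concave with $c(0)=0$, and so it is subadditive. Merging a list into one ticket of the same total size preserves $w$ and does not raise the cost. Consequently
$$u_G(v)=\max_q\,[vq-P_G(q)]=\int_0^vG(b)\,db .$$
The empty list is optimal for $v\le p$. A single ticket $q$ is optimal for the valuation $\beta_G(q)$. Since $c$ is linear on $[0,x]$, every list of total size $\ln(v/p)$ is optimal when $p<v\le\hat v$.

*Step 3: a clearing plan.* Give each ticket $q$ of size above $x$, on its own, to a bidder with valuation $\beta_G(q)$. If $\hat v<1$, then by (7) this serves exactly the bidders with $v>\hat v$. If $\hat v=1$, it serves a mass $N(x)\le\rho S(1)$ of the bidders with $v=1$.

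The remaining bidders with $v>p$ demand the sizes $\ln(v/p)$. These demands have density $-A'$ on $(0,x)$ and an atom $A(x)-N(x)$ at $x$. The remaining tickets have density $-N'$ on $(0,x)$. The total sizes demanded and supplied agree, because $\int_0^x(A-N)\,dt=0$.

We claim that the excess supply $d=\big((-N')-(-A')\big)_+$ is non-increasing on $(0,x)$. Using right derivatives, $h_A=-A'/A$ is non-decreasing and $h_N=-N'/N$ is decreasing. Choose $t_0\in[0,x]$ such that $h_A\le h_N$ on $(0,t_0)$ and $h_A\ge h_N$ on $(t_0,x)$.

- On $(t_0,x)$, the ratio $A/N$ is non-increasing and ends at a value of at least $1$. So $-A'=h_AA\ge h_NN=-N'$, and $d=0$.
- On $(0,t_0)$, the ratio $A'/N'=(h_A/h_N)(A/N)$ is non-decreasing. As $-N'$ is decreasing, $d=(-N')(1-A'/N')_+$ is non-increasing.

This proves the claim. Moreover $d$ is positive near zero, since the mass of tickets is infinite and the mass of bidders is finite. Let $\tau=\sup\{t:d(t)>0\}$.

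Match the common part $\min\{-A',-N'\}$ one to one, giving each such bidder a single ticket of the size it demands. The unmatched tickets have density $d$ on $(0,\tau)$, with total size $\sigma$ say. Every unmatched bidder demands some $T\ge\tau$, and these demands also total $\sigma$. Give each such bidder the random list of Lemma 5 for its own $T$, with $d$ extended by zero. The intensities $(T/\sigma)d$ integrate over these bidders to exactly $d$. The resulting plan satisfies (8), and by Step 2 all its lists are optimal at $G$.

*Step 4: optimality.* For any distribution $G'$, (8) gives
$$\rho\,\mathbb E[v\,w(\mathbf q)]=\rho\,\mathbb E\Big[v\,w(\mathbf q)-\sum_lP_{G'}(q_l)\Big]+\Psi(G')\le D(G'), \tag{11}$$
with equality at $G'=G$. So $G$ minimises $D$, and $G=G^*$ by Theorem 1. Since $p$ is the bottom of the support of $G^*$, the root is unique. □

### A.3 The Equilibrium Strategies

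**Proof of Theorem 3.** All auctions have the same price distribution, which we denote by $G_{(m)}$. For $b>p$, (8) shows that the expected number of a bidder's bids above $b$ tends to $-\rho^{-1}\ln G^*(b)$. Hence $G_{(m)}(b)\to G^*(b)$. For $b<p$, we have $G_{(m)}(b)=\zeta_m$, where $\zeta_m=\Pr(v\le p)^{n-1}$ is exponentially small. Thus $G_{(m)}\to G^*$ weakly, and by (1), $P_{G_{(m)}}\to P_{G^*}$ uniformly.

*Deviations.* Fix a small $\delta>0$. For $q\le\delta$,
$$P_{G_{(m)}}(q)\ge pq-\zeta_m,\qquad P_{G^*}(q)=-p\ln(1-q)\le\frac{pq}{1-\delta}.$$
For $q>\delta$ we use uniform convergence and $P_{G^*}(q)\ge p\delta$. For large $m$ and all $q$, it follows that $P_{G_{(m)}}(q)\ge(1-\delta)P_{G^*}(q)-\zeta_m$. Lemma 2 now gives
$$U_m^*(v)\le(1-\delta)\,u_{G^*}(v)+\delta+m\zeta_m+\gamma_m .$$
As $\delta$ is arbitrary, $\limsup\mathbb EU_m^*\le\mathbb Eu_{G^*}$.

*The proposed strategy.* For each $y>p$, a bidder places at most $\max\{1,x/\ln(y/p)\}$ bids above $y$. It therefore exceeds $y$ in one given auction with probability $O(1/m)$, and in two given auctions with probability $O(1/m^2)$. By (10), the prices in any fixed number of auctions become independent. Since $G^*$ is continuous below $1$, a list with bids in $(p,1)$ wins an item with probability tending to $w(\mathbf q)$.

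Every other non-empty list is a single bid of $1$ by a bidder with $v=1$. A share $1-G^*(1-)+o(1)$ of the auctions receive such a bid, and these auctions have distinct winners. This matches the contribution $\int_{G^*(1-)}^1q\,dq/q$ of these bidders to the left side of (11).

Fatou's lemma and (11) now give $\liminf W_m\ge D(G^*)$. Revenue per auction tends to $\Psi(G^*)$. Subtracting, we obtain $\liminf\mathbb EU_m\ge\mathbb Eu_{G^*}$, and so $\mathbb E[U_m^*-U_m]\to0$. □
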